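# A short proof of the Rakić–Dinčić–Djordjević theorem on the core inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakić, Dinčić and Djordjević characterized the core inverse in a ring with involution by annihilators, by five equations, and by a pair of idempotents. We give a short self-contained proof of their full theorem. Existence comes down to two products, and all four uniqueness and invariance assertions follow from one line. We also show that the five equations can be replaced by two, but not by one.

## 1. The theorem

Let $R$ be a ring with $1$ and with an involution $*$. For $b\in R$ write
$${}^\circ b=\{u\in R: ub=0\},\qquad b^\circ=\{u\in R: bu=0\}.$$
An *inner inverse* of $a$ is an element $g$ with $aga=a$, and $a$ is *regular* if it has one.

Fix $a\in R$. Consider three conditions on an element $x$:

- **(i)** $axa=a$, $\ xR=aR$, $\ Rx=Ra^*$.
- **(ii)** $axa=a$, $\ {}^\circ x={}^\circ a$, $\ x^\circ=(a^*)^\circ$.
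- **(iii)** $axa=a$, $\ xax=x$, $\ (ax)^*=ax$, $\ xa^2=a$, $\ ax^2=x$.

Consider also two conditions on a pair of idempotents $(p,q)$ with $p^*=p$:

- **(iv)** $pR=aR$, $\ qR=aR$, $\ Rq=Ra$.
- **(v)** $a$ is regular, $\ {}^\circ p={}^\circ a$, $\ {}^\circ q={}^\circ a$, $\ q^\circ=a^\circ$.

By definition, a *core inverse* of $a$ is a solution of (i).

**Theorem** ([RDD, Theorem 2.14]). *If one of (i)–(v) has a solution, then each has exactly one. Conditions (i)–(iii) have the same solution $x$, conditions (iv) and (v) have the same solution $(p,q)$, and*
$$p=ax,\qquad q=xa,\qquad x=qgp\quad\text{for every inner inverse } g \text{ of } a.$$
*Moreover $a=paq$ and $x=qxp$. In Peirce matrix notation, these last two identities read*
$$a=\begin{bmatrix}a&0\\0&0\end{bmatrix}_{p\times q},\qquad x=\begin{bmatrix}qgp&0\\0&0\end{bmatrix}_{q\times p}.$$

## 2. Previous work and what is new

Baksalary and Trenkler [BT] introduced the core inverse for complex matrices, and [RDD] extended it to rings. The closest later work is as follows.

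- Xu, Chen and Zhang [XCZ] showed that the last three equations of (iii) suffice. They also showed that $a$ is core invertible exactly when it is group invertible and $\{1,3\}$-invertible. Both proofs quote the theorem above. Li and Chen [LC] derived further criteria from these results.
- Zhu, Wu and Chen [ZWC, §2] proved the equivalence of (i)–(iii) directly, for weighted core inverses in monoids with involution. This is the shortest earlier treatment of those three conditions that I know. That argument does not cover (iv), (v), uniqueness, or the formula $qgp$.
- Morillas [M] placed the core inverse in a general theory of inverses with prescribed ideals, built on direct sum decompositions and projectors.

The simplest earlier proof of the whole theorem that I know is the original one, with [ZWC] as an alternative for (i)–(iii). The original invokes four lemmas (2.5, 2.6, 2.9, 2.10) and parts of the proofs of four other theorems (2.7, 2.8, 2.11, 2.12). The proof below invokes no outside result, and it removes work in two places.

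1. **One verification replaces two.** In [RDD] the five equations are derived from (ii). Separately, $qgp$ is shown to satisfy (i) by five expansions. Here we go from (ii) straight to (v), and compute only the products of $qgp$ with $a$ on either side. The five equations are then read off from the same six identities that give (iv).
2. **One uniqueness argument replaces four.** In [RDD] the uniqueness of $p$, of $q$ and of $x$, and the independence of $qgp$ from $g$, each have their own argument. Here we compare an arbitrary solution of (ii) with an arbitrary product $qgp$. The single line (3) gives all four assertions.

The novelty is this shorter route; the elementary devices it uses are known. The formula $qgp$ is in [RDD], and the construction goes back to Miller and Clifford [MC]. Obtaining self-adjointness from $p=pp^*$ goes back to Penrose [P]. Step 1 below and the use of annihilators in (1) are routine, and such arguments appear in [RDD] and [ZWC].

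## 3. Proof of the theorem

The equation $ub=b$ says that $1-u\in{}^\circ b$, and $bu=b$ says that $1-u\in b^\circ$. This gives a replacement rule:
$$
\begin{aligned}
&\text{if } {}^\circ b={}^\circ c, \text{ then } \ ub=b\iff uc=c;\\
&\text{if } b^\circ=c^\circ, \text{ then } \ bu=b\iff cu=c.
\end{aligned}\tag{1}
$$

**Step 1: (iii) ⇒ (i) ⇒ (ii) for each $x$, and (iv) ⇒ (v) for each $(p,q)$.**
Under (iii), the ideal equalities in (i) follow from
$$a=xa^2,\qquad x=ax^2,\qquad a^*=(axa)^*=a^*ax,\qquad x=x(ax)^*=xx^*a^*.$$
If $bR=cR$ then ${}^\circ b={}^\circ c$, because $ub=0$ means $ubR=0$. Likewise $Rb=Rc$ gives $b^\circ=c^\circ$. So (i) implies (ii), and (iv) implies the annihilator equalities in (v). For regularity under (iv), write $p=ag$; then $aga=pa=a$, since $a\in pR$.

**Step 2: if $x$ solves (ii), then $(p,q)=(ax,xa)$ solves (v).**
Since $axa=a$, the elements $p$ and $q$ are idempotents with ${}^\circ p={}^\circ a$ and $q^\circ=a^\circ$. Rule (1) turns $a^*p^*=a^*$ into $xp^*=x$. Multiplying on the left by $a$ gives $pp^*=p$, so $p$ is self-adjoint. Hence $x=xp=qx$. Together with $q=xa$, this gives ${}^\circ q={}^\circ x={}^\circ a$.

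**Step 3: if $(p,q)$ solves (v) and $aga=a$, then $(p,q)$ solves (iv) and $x=qgp$ solves (iii).**
Apply (1) to $p^2=p$ and $q^2=q$ for the first row below, and to $aga=a$ for the second:
$$
\begin{array}{ccc}
pa=a,&\qquad qa=a,&\qquad aq=a,\\
agp=p,&\qquad agq=q,&\qquad qga=q.
\end{array}\tag{2}
$$
The three columns give the three equalities in (iv). Also
$$ax=(aq)gp=agp=p,\qquad xa=qg(pa)=qga=q.$$
So the five equations in (iii) read
$$pa=a,\qquad qx=x,\qquad p^*=p,\qquad qa=a,\qquad px=x.$$
The first and fourth are in (2), the third is assumed, and the other two hold because $x\in qR=pR$. We also have $a=paq$ by (2), and $x=qxp$ by the definition of $x$.

**Step 4: uniqueness.**
By Steps 1–3, if one of the five conditions has a solution, then all do. Let $p,q,g,x$ be as in Step 3, and let $y$ be any solution of (ii). Rule (1) turns $qa=a$ into $qy=y$, and $a^*p=a^*$ into $yp=y$. Therefore
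$$y=qyp=x(aya)x=xax=x.\tag{3}$$
The choices of $y$, of $(p,q)$ and of $g$ were independent. So $y$ is unique, it equals $qgp$ for every $g$, and $(p,q)=(ay,ya)$ is unique. By Step 1, every solution of (i) or (iii) is this element, and every solution of (iv) is this pair. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### The other three inverses

Applying the theorem to the opposite ring, with the same involution, gives the theorem on the dual core inverse [RDD, Theorem 2.15].

The first and last columns of (2) require only that $aga=a$ and that $p,q$ are idempotents with ${}^\circ p={}^\circ a$ and $q^\circ=a^\circ$. As in Step 3, they give $pR=aR$ and $Rq=Ra$, and they show that $x=qgp$ satisfies
$$ax=p,\qquad xa=q,\qquad axa=a,\qquad xax=x.$$
Thus $x$ is the group inverse of $a$ if $p=q$, and the Moore–Penrose inverse if $p$ and $q$ are both self-adjoint. Conversely, either inverse $x$ supplies such a pair, namely $(ax,xa)$. With the argument of Step 1 and the classical uniqueness of these two inverses, this gives [RDD, Theorems 2.11 and 2.12].

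### Two equations suffice

The three equations of [XCZ] can be reduced to two. I have not seen this stated elsewhere. The way two equations are merged follows Penrose [P].

**Proposition.** *An element $x$ is the core inverse of $a$ if and only if*
$$xa^2=a\qquad\text{and}\qquad x^*ax=x^*.$$
*No single polynomial equation in $a,a^*,x,x^*$ with integer coefficients characterizes the core inverse in all rings with involution.*

*Proof.* Put $p=ax$. Taking adjoints, the second equation says $p^*x=x$. So both equations follow from (iii).

Conversely, multiply $p^*x=x$ on the right by $a^2x$ and use $xa^2=a$. This gives $p^*p=p$. Hence $p^*=p$ and $ax^2=px=x$. The two remaining equations of (iii) follow as in [XCZ]:
$$axa=ax(xa^2)=xa^2=a,\qquad xax=xa(ax^2)=ax^2=x.$$

For the last assertion, take $R=\mathbb C$ with the identity involution. The pairs $(a,x)$ satisfying (i) form the set $\{ax=1\}\cup\{(0,0)\}$. This set has an isolated point, whereas a polynomial in two complex variables has no isolated zeros. ∎

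## References

[BT] O. M. Baksalary and G. Trenkler, *Core inverse of matrices*, Linear Multilinear Algebra 58 (2010), 681–697.

[LC] T. Li and J. Chen, *Characterizations of core and dual core inverses in rings with involution*, Linear Multilinear Algebra 66 (2018); arXiv:1609.03789.

[M] P. M. Morillas, *Generalized inverses, ideals, and projectors in rings*, arXiv:2304.06149.

[MC] D. D. Miller and A. H. Clifford, *Regular $\mathcal D$-classes in semigroups*, Trans. Amer. Math. Soc. 82 (1956), 270–280.

[P] R. Penrose, *A generalized inverse for matrices*, Proc. Cambridge Philos. Soc. 51 (1955), 406–413.

[RDD] D. S. Rakić, N. Č. Dinčić and D. S. Djordjević, *Group, Moore–Penrose, core and dual core inverse in rings with involution*, Linear Algebra Appl. 463 (2014), 115–133; arXiv:1403.8108. Numbering follows the arXiv version.

[XCZ] S. Xu, J. Chen and X. Zhang, *New characterizations for core inverses in rings with involution*, Front. Math. China 12 (2017), 231–246; arXiv:1512.08073.

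[ZWC] H. Zhu, L. Wu and J. Chen, *A new class of generalized inverses in semigroups and rings with involution*, Comm. Algebra 51 (2023); arXiv:2205.00181.
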